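\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\ot}{\Omega_T}
\newcommand{\po}{\partial\Omega}
\newcommand{\mdiv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ug}{u^{(\gamma)}}
\newcommand{\nng}{n^{(\gamma)}}
\newcommand{\vg}{v^{(\gamma)}}
\newcommand{\dg}{d^{(\gamma)}}
\newcommand{\uf}{u^{(\infty)}}
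\newcommand{\nf}{n^{(\infty)}}
\newcommand{\nfb}{\bar n^{(\infty)}}
\newcommand{\Rf}{R^{(\infty)}}
\newcommand{\Rfb}{\bar R^{(\infty)}}
\newcommand{\df}{d^{(\infty)}}
\newcommand{\mus}{\mu^{\mathrm{s}}}
\newcommand{\mua}{\mu^{\mathrm{ac}}}

\title[Initial layer and saturation in a tissue growth model]
{Incompressible limit of a tissue growth model with autophagy for arbitrary bounded data: initial layer and saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Autophagy; incompressible limit; initial layer; mesa problem; Hele-Shaw flow.}

\begin{document}

\begin{abstract}
We study the stiff pressure limit of a two-species tissue growth model with autophagy and no-flux boundary conditions. The domain is Lipschitz, the rates are continuous, and neither the size of the bounded initial densities nor the length of the time interval is restricted. We show that both densities and the flux converge strongly, along a subsequence, to a solution of a Hele-Shaw problem whose density ceiling is the larger of $1$ and the mean density. We also determine the initial value of the limit for each species. It is the final state of a uniquely determined auxiliary Hele-Shaw flow, which describes the whole initial layer on the time scale $\gamma^{-1}\ln t$. The main tools are a Riccati inequality for the ratio of dissipation to energy, and a proof that Hele-Shaw flows with bounded sources of either sign do not mix the species.
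\end{abstract}

\maketitle

\section{Introduction}
Fix a bounded, connected Lipschitz domain $\Omega\subset\RN$ with outer normal $\mathbf n$ and a time $T>0$. We are concerned with the limit $\gamma\ra\infty$ in the problem
\begin{align}
\pt u-\mdiv(u\nabla n^\gamma)&=A(d)u &&\text{in }\ot=\Omega\times(0,T),\label{eu}\\
b\,\pt d-\Delta d&=-\psi(d)n+an_2 &&\text{in }\ot,\label{ed}\\
u\,\nabla n^\gamma\cdot\mathbf n=0,\qquad d&=d_b &&\text{on }\po\times(0,T),\label{ebc}\\
(u,d)|_{t=0}&=(\ug_0,d_0)&&\text{on }\Omega,\label{eic}
\end{align}
where \eqref{eu} is read componentwise and
\[
u=(n_1,n_2),\qquad n=n_1+n_2,\qquad
A=\begin{pmatrix}G-K_1&K_2\\ K_1&G-D-K_2\end{pmatrix}.
\]
The model is due to Dou, Liu and Zhou \cite{DLZ}. Normal cells, of density $n_1$, and autophagic cells, of density $n_2$, move down the gradient of the pressure $n^\gamma$. They switch type at rates $K_1,K_2$ and grow at rates $G$ and $G-D$, which depend on the nutrient concentration $d$. We assume:
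\begin{enumerate}
\item[(A1)] $G,K_1,K_2,\psi$ are continuous, $K_1,K_2\ge0$, and $a,b,D>0$. The function $\psi$ is increasing, $\psi(0)=0$, and $\psi(d_c)=a$ for some $d_c>0$.
\item[(A2)] $0\le d_0\in L^\infty(\Omega)$ and $0\le d_b\in L^2(0,T;W^{1,2}(\Omega))\cap L^\infty(\ot)$.
\item[(A3)] The data $\ug_0\in W^{1,2}(\Omega)^2$ are non-negative and uniformly bounded, and each total density $\nng_0$ has a positive infimum. As $\gamma\ra\infty$, $\ug_0\ra u_0=(n_{01},n_{02})$ in $L^1(\Omega)$.
\end{enumerate}
We put $n_0=n_{01}+n_{02}$. Every bounded non-negative $u_0$ can occur in (A3), which covers the choice $\ug_0=(n_{01}+\frac1\gamma,n_{02})$ made in \cite[Section 3]{LX}. Weak solutions are understood as in \cite[Definition 1.1]{LX}: the functions $n_1,n_2,d$ are bounded and non-negative, $n^{(\gamma+1)/2}$ and $d$ lie in $L^2(0,T;W^{1,2}(\Omega))$, and \eqref{eu}--\eqref{eic} hold in integrated form. They exist by \cite[Theorem 1.2]{LX}. The total density solves
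\begin{equation}\label{en}
\pt n-\Delta v=R,\qquad v=\tfrac{\gamma}{\gamma+1}n^{\gamma+1},\qquad R=G(d)n-Dn_2,
\end{equation}
with the Neumann condition, and $|R|\le Mn$ for a constant $M$ independent of $\gamma$.

The passage from such models to Hele-Shaw problems goes back to Perthame, Quir\'os and V\'azquez \cite{PQV}. For \eqref{eu}--\eqref{eic} it was studied by Liu and Xu \cite[Theorem 1.3]{LX}, who allowed $n_0$ to exceed $1$. They assumed in addition that $G'$ is bounded, that $d_0$ and $d_b$ are regular, that $\po$ is $C^{1,1}$, and that
\begin{equation}\label{h7}
|\{n_0\ge\sigma\}|\le \frac{|\Omega|}{e^{G_0T}\|n_0\|_\infty}\quad\text{for some }\sigma\in(0,e^{-G_0T}),
\end{equation}
where $G_0$ is the maximal growth rate. They pointed out two gaps in their description of the limit. The initial values of the limit densities were not identified. Also, strong compactness of $\nng$ and $\vg$ was not available, so the limit of $n_2^{(\gamma)}/\nng$ remained an extra unknown.

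Later work on several species concerns data compatible with the constraint $n\le1$. Jacobs \cite{J1}, David \cite{Da} and Wildes \cite{W} pass to the limit in $\RN$ with weakly convergent densities. Strong convergence is known in one dimension \cite{BPPS}. In $\RN$, Jacobs \cite{J2} constructs non-mixing Lagrangian limits when $n_0$ is a characteristic function, the growth rates satisfy a positivity condition, and the initial pressure satisfies a bound of Aronson--B\'enilan type. For a single equation, data exceeding $1$ lead to the mesa problem \cite{EHKO,CF,BBH}. The Neumann problem with a reaction term, including mean densities above $1$, was treated by B\'enilan and Igbida \cite{BI}. These scalar results determine the total density, but they do not say where each species goes.

Our purpose is to remove all four additional hypotheses of \cite{LX} and to close both gaps. Two phenomena must be described.

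The first is saturation. Write $\bar f(t)$ for the mean of $f(\cdot,t)$ over $\Omega$. No mass leaves $\Omega$, so the constraint $n\le1$ cannot hold in the limit once $\bar n>1$. At such times $\bar v$ is exponentially large in $\gamma$, by Jensen's inequality. Condition \eqref{h7} does not rule this out. For example, let $\Omega=(0,1)$, $G\equiv0$, $\sigma=0.9$, and let $n_0$ equal $2$ on $(0,0.4)$, equal $0.8$ on $(0.5,1)$, and be affine in between. Then \eqref{h7} holds and $\bar n_0=1.34$. So the bound on $\vg$ in \cite[Theorem 1.3]{LX} (arXiv version) requires a stronger hypothesis than \eqref{h7}. We allow $\bar n$ to cross the value $1$ any number of times, and to stay there. This is made possible by the estimate
\begin{equation}\label{key}
\io|\nabla v|^2dx\le\Big(7M+\frac{2}{\gamma t}\Big)\io nv\,dx\qquad\text{for all }t\in(0,T],\ \gamma\ge1,
\end{equation}
which uses nothing about $R$ beyond $|R|\le Mn$.

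The second phenomenon is the collapse of the part of $n_0$ that lies above the ceiling. If $t=e^{\gamma s}/\gamma$ with $s<0$, then $e^su$ solves \eqref{eu} in the variables $(x,s)$, with $A$ replaced by $\mathrm{Id}+e^{\gamma s}A$. The collapse should therefore be a Hele-Shaw flow in which both species grow at rate $1$. Rescalings of this kind were used for scalar problems by Evans, Feldman and Gariepy \cite{EFG} and by B\'enilan, Evans and Gariepy \cite{BEG}. For a system, one must show in addition that transport along the rough Hele-Shaw velocity has a well-defined outcome.

The following definition covers both the collapse and the later evolution.

\begin{defn}\label{def}
Let $I$ be a compact interval and $\A$ a bounded measurable $2\times2$ matrix function on $\Omega\times I$. For $u=(n_1,n_2)$ put $n=n_1+n_2$, let $R$ be the sum of the components of $\A u$, and set
\[
\ell(t)=\max\{1,\bar n(t)\},\qquad I_-=\{t\in I:\bar n(t)<1\}.
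\]
We call $(u,p)$ a Hele-Shaw solution on $I$ with matrix $\A$ if:
\begin{enumerate}
\item[\textup{(D1)}] $u$ is bounded, non-negative and weakly continuous from $I$ into $L^2(\Omega)^2$; $p(t)\in W^{1,2}(\Omega)$ for a.e.\ $t$; and $\nabla p\in L^1(\Omega\times I)$;
\item[\textup{(D2)}] for each $\xi\in C^1(\overline\Omega)$, in the sense of distributions in $t$,
\[
\frac{d}{dt}\io u\,\xi\,dx+\io u\,(\nabla p\cdot\nabla\xi)\,dx=\io(\A u)\,\xi\,dx;
\]
\item[\textup{(D3)}] $n\le\ell$. On $I_-$ we have $p\in L^2_{\loc}(I_-;W^{1,2}(\Omega))$, $p\ge0$ and $(1-n)p=0$. Outside $I_-$ the pressure is normalized by $\bar p=0$.
\end{enumerate}
A collapse profile of $u_0$ is a pair $(U,\Pi)$ on $\Omega\times(-\infty,0]$ which is a Hele-Shaw solution with matrix $\mathrm{Id}$ on each compact interval, equals $(e^su_0,0)$ for $s$ near $-\infty$, and satisfies
\begin{equation}\label{sel}
\io|U(x,s)|\,dx\le e^s\io|u_0|\,dx\qquad\text{for all }s\le0.
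\end{equation}
Here and below $|\cdot|$ is the Euclidean norm.
\end{defn}

By (D3), $n=\bar n$ outside $I_-$, and $n\nabla p=\ell\nabla p$ everywhere. Lemma \ref{struct} below shows that for a.e.\ $t$,
\begin{equation}\label{com}
p(\Delta p+R)=0\quad\text{if }\bar n(t)<1,\qquad\qquad -\bar n\Delta p=R-\bar R\quad\text{if }\bar n(t)\ge1,
\end{equation}
where $p\Delta p$ means $\mdiv(p\nabla p)-|\nabla p|^2$. Mixing the two species lowers $\io|u|\,dx$. Thus \eqref{sel} forbids spontaneous separation, and our first theorem says that mixing never occurs.

\begin{thm}\label{th1}
\textup{(i)} Every Hele-Shaw solution satisfies, for all $t_1<t_2$ in $I$,
\begin{equation}\label{nomix}
\io|u(t_2)|\,dx\ge\io|u(t_1)|\,dx+\int_{t_1}^{t_2}\!\!\io\frac{u\cdot\A u}{|u|}\,dxdt,
\end{equation}
where the last integrand is $0$ on $\{u=0\}$.

\textup{(ii)} A bounded non-negative $u_0$ has at most one collapse profile. Its total density is given by
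\[
e^{-s}(U_1+U_2)(s)=\begin{cases}n_0+\Delta w_s&\text{if }\bar n_0<e^{-s},\\ \bar n_0&\text{if }\bar n_0\ge e^{-s},\end{cases}
\]
where $w_s$ is the minimizer of $\io\big(\frac12|\nabla w|^2+(e^{-s}-n_0)w\big)dx$ among $0\le w\in W^{1,2}(\Omega)$.
\end{thm}

Set $q_N=\frac N{N-1}$ for $N\ge2$ and $q_1=2$. Our main result is the following.

\begin{thm}\label{th2}
Assume \textup{(A1)--(A3)}, and let $(\ug,\dg)$ be any weak solutions of \eqref{eu}--\eqref{eic}.

\textup{(i)} The collapse profile $(U,\Pi)$ of $u_0$ exists. If $t_\gamma\ra0$ and $\gamma^{-1}\ln t_\gamma\ra s\in(-\infty,0]$, then, without extraction of a subsequence,
\begin{equation}\label{layer}
\ug(\cdot,t_\gamma)\ra e^{-s}U(\cdot,s)\quad\text{in $L^r(\Omega)$ for each }r<\infty.
\end{equation}
Moreover $\io H(e^{-s}U(s))\,dx=\io H(u_0)\,dx$ for every continuous $H$ that is positively homogeneous of degree one.

\textup{(ii)} Every sequence $\gamma\ra\infty$ has a subsequence along which, for each $\tau\in(0,T)$,
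\begin{align}
\ug&\ra\uf&&\text{in $C([\tau,T];L^r(\Omega))$ for each }r<\infty,\label{c1}\\
\nabla\vg&\ra\max\{1,\nfb\}\nabla p&&\text{in $L^q(\Omega\times(\tau,T))$ for each }q<q_N,\label{c2}\\
\dg&\ra\df&&\text{in }L^2(0,T;W^{1,2}(\Omega)).\label{c3}
\end{align}
Furthermore, for each compact interval $J\subset(0,T]$,
\begin{align}
\vg&\ra p&&\text{in $L^2(J;W^{1,2}(\Omega))$ if $\nfb<1$ on }J,\label{c4}\\
\vg-\bar v^{(\gamma)}&\ra\nfb p&&\text{in $L^2(J;W^{1,2}(\Omega))$ if $\nfb>1$ on }J.\label{c5}
\end{align}
All these convergences are strong. The pair $(\uf,p)$ is a Hele-Shaw solution on $[0,T]$ with matrix $A(\df)$, and $\df$ solves \eqref{ed} with $u=\uf$ and the data $d_b,d_0$. Finally, $\uf\in C([0,T];L^r(\Omega))$ and
\begin{equation}\label{init}
\uf(\cdot,0)=U(\cdot,0).
\end{equation}
\end{thm}

Formula \eqref{init} closes the first gap in \cite{LX}. The initial state of each species depends only on $u_0$ and $\Omega$. It does not depend on the subsequence, the rates or the nutrient, and it equals $u_0$ when $n_0\le1$. The choice $H(u)=nf(n_2/n)$ in (i) shows that the collapse preserves the distribution of the autophagic fraction with respect to mass. In particular, segregated data remain segregated through the layer. The second gap is closed by \eqref{c1} and \eqref{c4}, which give $n_2^{(\gamma)}/\nng\ra n_2^{(\infty)}/\nf$ in measure on $\{\nf>0\}$.

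Under (A1)--(A3) the subsequence in (ii) cannot be avoided; see Example \ref{ex}. We do not decide whether the limit for $t>0$ is unique when the rates are Lipschitz continuous. Nor do we claim that the exponent $q_N$, which matters only near times where $\nfb=1$, is optimal.

Theorem \ref{th1} is proved in Section 2 and Theorem \ref{th2} in Section 3. The letter $c$ stands for positive constants that do not depend on $\gamma$ or on the other parameters being sent to a limit.

\section{Absence of mixing and proof of Theorem \ref{th1}}
We first record two known results.

\begin{lem}[Dahlberg--Kenig]\label{dk}
Let $1<r\le2$, and let $h\in W^{1,2}(\Omega)$ be harmonic with Neumann datum $g\in L^2(\po)$. Then the nontangential maximal function of $\nabla h$ has $L^r(\po)$ norm at most $c\|g\|_{L^r(\po)}$. For a.e.\ $Q\in\po$, $\nabla h(x)\cdot\mathbf n(Q)\ra g(Q)$ as $x\ra Q$ nontangentially.
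\end{lem}

See \cite{DK} for domains with connected boundary in dimension at least three. The general case follows by applying that result in $\Omega\times(0,1)^2$.

Given $\theta>0$, we call $W$ a \emph{global solution} if $0\le W\in C^1(\RN)$ and $\Delta W=\theta\chi_{\{W>0\}}$.

\begin{lem}\label{obs}
\textup{(i)} Global solutions are convex. In particular, a global solution that vanishes on $\{y_N\le0\}$ equals $\frac\theta2((y_N-h)^+)^2$ for some $h\in[0,\infty]$.

\textup{(ii)} Let $W_j\ge0$ be defined on $B_{2\rho_j}$, with $\rho_j\ra\infty$. Suppose that each $W_j$ has a zero in $B_1$, that $|\Delta W_j|\le c$, and that $\Delta W_j-\theta\chi_{\{W_j>0\}}\ra0$ in $L^1_{\loc}$. Then $W_j\le c(1+|y|^2)$ on $B_{\rho_j}$. Along a subsequence, $W_j$ converges in $C^1_{\loc}$ to a global solution $W$, and $\chi_{\{W_j>0\}}\ra\chi_{\{W>0\}}$ in $L^1_{\loc}$.
\end{lem}

The convexity is due to Caffarelli \cite{C}; see also \cite[Chapter 5]{PSU}. A convex function that vanishes on $\{y_N\le0\}$ depends only on $y_N$, which gives the rest of (i). In (ii), the bound and the compactness follow from Harnack's inequality and $W^{2,r}$ estimates. The limit satisfies $\Delta W=\theta$ on $\{W>0\}$ and $\Delta W=0$ a.e.\ on $\{W=0\}$. Hence the characteristic functions converge weakly to a characteristic function, and therefore strongly.

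The next lemma collects the basic properties of the pressure. Identities like \eqref{orth} are familiar; compare \cite{LX,GKM}.

\begin{lem}\label{struct}
Let $(u,p)$ be a Hele-Shaw solution. For a.e.\ $t\in I_-$,
\begin{equation}\label{orth}
\io\nabla p\cdot\nabla\xi\,dx=\io R\xi\,dx\quad\text{for all $\xi\in W^{1,2}(\Omega)$ that vanish a.e.\ on }\{p(t)=0\},
\end{equation}
and \eqref{com} holds for a.e.\ $t\in I$. For a.e.\ $t$, the Neumann Laplacian of $p(t)$ is a finite measure $\mu_t\ge-c$ that does not charge $\po$. It is a bounded function for a.e.\ $t\notin I_-$, and $\mu_t\ge-R\chi_{\{p>0\}}$ for a.e.\ $t\in I_-$. Finally,
\begin{equation}\label{marg}
\int_I|\mu_t|\,dt\le c\,dx\quad\text{as measures on }\Omega.
\end{equation}
\end{lem}

\begin{proof}
On $I_-$ we have $\pt n=\Delta p+R$. So $t\mapsto n(t)\in(W^{1,2}(\Omega))^*$ is differentiable at a.e.\ $t\in I_-$, with this derivative. If $\xi\ge0$ is as in \eqref{orth}, then $n(t)=1$ wherever $\xi>0$, so $s\mapsto\io n(s)\xi\,dx$ has a local maximum at $t$. This gives \eqref{orth} for $\xi\ge0$, and the general case follows from $\xi=\xi^+-\xi^-$. The choice $\xi=\zeta p$ gives the first equation in \eqref{com}. The choice $\xi=\zeta\min\{p/\ep,1\}$, with $0\le\zeta\in W^{1,2}(\Omega)\cap C(\overline\Omega)$ and $\ep\ra0$, gives
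\[
\io\nabla p\cdot\nabla\zeta\,dx\le\int_{\{p>0\}}R\zeta\,dx .
\]
For $\xi\in C^1(\overline\Omega)$, the absolutely continuous function $\io(n-\bar n)\xi\,dx$ vanishes on $I\setminus I_-$. Its derivative thus vanishes a.e.\ on that set. Using a countable dense family of $\xi$, we get the second equation in \eqref{com}, with the Neumann condition.

In both cases $\mu_t$ is a measure on $\overline\Omega$ with $\mu_t\ge-c$. Integration of $\pt n=\ell\mu_t+R$ in time yields $\int_I\ell\,(\mu_t+c)\,dt\le c\,dx$ on $\overline\Omega$. This implies \eqref{marg}, and $|\mu_t|(\po)=0$ for a.e.\ $t$.
\end{proof}

The following lemma will dispose of boundary terms.

\begin{lem}\label{cut}
There are compactly supported Lipschitz functions $\chi_\ep:\Omega\ra[0,1]$ that tend to $1$ pointwise, and Borel functions $\omega_\ep\ge0$ that tend to $0$ in $L^2(\Omega)$, with the following property. If the Neumann Laplacian of $w\in W^{1,2}(\Omega)$ is a finite measure $\mu$ that does not charge $\po$, then
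\[
\io|\nabla w\cdot\nabla\chi_\ep|\,dx\le\io\omega_\ep\,d|\mu|.
\]
\end{lem}

\begin{proof}
Take a smooth partition of unity $\{\varphi_i\}_{i=0}^k$ near $\overline\Omega$ with $\varphi_0\in C_c^\infty(\Omega)$. For $i\ge1$ we require that, near $\operatorname{supp}\varphi_i$, the domain is given by $\delta_i=x_N-f_i(x')>0$ in suitable coordinates, with $f_i$ Lipschitz. Let $\mathbf e_i$ be the vertical unit vector and $\Sigma_i$ the piece of $\po$ in this chart. Put
\[
\chi_\ep=\varphi_0+\sum_{i\ge1}\varphi_i\min\{1,(\delta_i/\ep-1)^+\}.
\]
The Neumann function is $\mathcal N(x,y)=\Gamma(x-y)+\frac{|x|^2}{2N|\Omega|}+h_y(x)$, where $\Gamma$ is the fundamental solution and $h_y$ is harmonic. Since $\nabla w=-\io\nabla_x\mathcal N(\cdot,y)\,d\mu(y)$, the inequality holds with $\omega_\ep(y)=\io|\nabla_x\mathcal N(x,y)\cdot\nabla\chi_\ep(x)|\,dx$.

We have $\sum_{i\ge0}\nabla\varphi_i=0$, and $\nabla\delta_i(Q+s\mathbf e_i)$ is a bounded multiple of $\mathbf n(Q)$. Therefore
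\[
\omega_\ep(y)\le\sum_{i\ge1}\frac c\ep\int_0^{2\ep}\!\!\int_{\Sigma_i}\Big(|\nabla_x\mathcal N(Q+s\mathbf e_i,y)\cdot\mathbf n(Q)|+\ep|\nabla_x\mathcal N(Q+s\mathbf e_i,y)|\Big)dS(Q)\,ds.
\]
By Lemma \ref{dk} and dominated convergence, $\omega_\ep(y)\ra0$ for each $y\in\Omega$. The Neumann datum of $h_y$ has $L^r(\po)$ norm at most $c\dist(y,\po)^{-(N-1)(1-1/r)}$. With $r$ close to $1$, Lemma \ref{dk} and $|\nabla\Gamma(x)|\le c|x|^{1-N}$ give
\[
\int_{\Sigma_i}|\nabla_x\mathcal N(Q+s\mathbf e_i,y)|\,dS(Q)\le c\dist(y,\po)^{-1/4}+c\,|\ln\dist(y-s\mathbf e_i,\po)|.
\]
The right-hand side is bounded in $L^3(\Omega,dy)$, uniformly in $s$. So $\omega_\ep$ is bounded in $L^3(\Omega)$ and tends to $0$ in $L^2(\Omega)$.
\end{proof}

We now show that the chain rule along $\nabla p$ can fail only on the singular part of $\Delta p$. For velocity gradients that are singular integrals of $L^1$ functions, the transport theory is due to Bouchut and Crippa \cite{BC} and to Crippa, Nobili, Seis and Spirito \cite{CNSS}. We use the commutator of \cite{CET} and the heat semigroup interpolation of \cite{AT}. Related heat flow commutator estimates, integrated over scales, appear in \cite{BCDJ}.

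\begin{lem}\label{chain}
Let $J$ be an open interval, $u\in L^\infty(\Omega\times J)^2$, and $f,\nabla p\in L^1(\Omega\times J)$. Suppose that $\pt u-\mdiv(u\nabla p)=f$, and that $\Delta p=\mu=\mu_t\,dt$ is a finite measure on $\Omega\times J$ with Lebesgue decomposition $\mua\,dxdt+\mus$. For $H\in C^2(\mathbb R^2)$ put $H^\sharp(u)=u\cdot H'(u)-H(u)$. Then
\begin{equation}\label{ren}
\pt H(u)-\mdiv(H(u)\nabla p)=H'(u)\cdot f+H^\sharp(u)\mua+\sigma\quad\text{in }\Omega\times J,
\end{equation}
where $\sigma$ is a measure with $|\sigma|\le c|\mus|$, and $c$ depends only on $N$, $H$ and $\|u\|_\infty$.
\end{lem}

\begin{proof}
Define the distribution $\sigma$ by \eqref{ren}. It suffices to prove $|\sigma|(O\times J')\le c|\mus|(O'\times J')$ for cubes $O\Subset O'\Subset\Omega$ and intervals $J'\subset J$. Multiply $u$ by a cut-off function equal to $1$ on $O$. Multiply $p-\bar p$ by a second one, supported in $O'$ and equal to $1$ near the support of the first. The extra terms created in $f$ and $\Delta p$ are integrable. We may therefore assume that $\Omega=\RN$, that $u$ and $p$ have compact support in $x$, and prove $\|\sigma\|\le c\|\mus\|$ for the total variations.

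Let $P_s=e^{s\Delta}$, $u_s=P_su$, $p_s=P_sp$ and
\[
\tau_s=P_s(u\nabla p)-u_s\nabla p_s=2\int_0^sP_{s-r}(\nabla^2p_r\nabla u_r)\,dr.
\]
The chain rule for $u_s$ reads
\[
\pt H(u_s)-\mdiv\big(H(u_s)\nabla p_s+H'(u_s)\tau_s\big)=H'(u_s)\cdot P_sf+H^\sharp(u_s)P_s\mu+O(|\nabla u_s||\tau_s|).
\]
As $s\ra0$ we have $\tau_s\ra0$ and $P_s\mua\ra\mua$ in $L^1$, while $\|P_s\mus\|_1\le\|\mus\|$. So it is enough to show that
\begin{equation}\label{flux}
\liminf_{s\ra0}\int_J\int_{\RN}|\nabla u_s||\tau_s|\,dxdt\le c\|\mus\|.
\end{equation}

Fix $t$. For $0\le g\in L^1(\RN)$ and $0<\theta\le1$ set
\[
X(s)=\int_0^{\min\{s,\theta\}}\!\!\int_{\RN}(P_{s-r}|\nabla u_s|)\,|\nabla u_r|\,P_{\theta/2}g\,dxdr.
\]
From $|\nabla u_r|\le cr^{-1/2}$ we get $X(s)\le c\sqrt{\theta/s}\,\|g\|_1$. For $r<s<\theta$ we use instead
\[
2(P_{s-r}|\nabla u_s|)\,|\nabla u_r|\le\sqrt{s/r}\,P_{s-r}|\nabla u_s|^2+\sqrt{r/s}\,|\nabla u_r|^2,
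\]
together with the kernel comparisons $P_{s-r+\theta/2}\,g\le cP_{3\theta-s}\,g$ and $P_{\theta/2}\,g\le cP_{3\theta-r}\,g$. After integration in $r$ in the first term and in $s$ in the second, we find
\[
\int_0^\theta X(s)\frac{ds}s\le c\int_{\RN}g\int_0^{3\theta}P_{3\theta-s}|\nabla u_s|^2ds\,dx=\frac c2\int_{\RN}g\,\big(P_{3\theta}|u|^2-|u_{3\theta}|^2\big)dx\le c\|g\|_1.
\]
Consequently,
\begin{equation}\label{xest}
\int_h^1X(s)\frac{ds}s\le c\min\{1,\sqrt{\theta/h}\}\,\|g\|_1\qquad\text{for }0<h<1.
\end{equation}

Let $g_\theta=|\nabla^2P_{\theta/2}\mu_t|$. Since $\nabla^2p_r=\nabla^2p_1-\int_r^1\nabla^2P_\theta\mu_t\,d\theta$, we have
\[
|\nabla^2p_r|\le P_{1/2}|\nabla^2p_{1/2}|+\int_r^1P_{\theta/2}\,g_\theta\,d\theta .
\]
The operators $\theta\nabla^2P_{\theta/2}$ are uniformly bounded from measures to $L^1$, and they tend to $0$ strongly on $L^1$. Hence $\theta\|g_\theta\|_{L^1(\RN\times J)}$ is bounded, and its upper limit as $\theta\ra0$ is at most $c\|\mus\|$. Insert the bound for $\nabla^2p_r$ in the formula for $\tau_s$, apply \eqref{xest}, and integrate in $t$. As $h\ra0$,
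\begin{align*}
\int_h^1\!\int_J\int_{\RN}|\nabla u_s||\tau_s|\,dxdt\,\frac{ds}s
&\le c\|\nabla p\|_1+c\int_0^1\min\{1,\sqrt{\theta/h}\}\,\|g_\theta\|_{L^1(\RN\times J)}\,d\theta\\
&\le\big(c\|\mus\|+o(1)\big)\ln\frac1h .
\end{align*}
This proves \eqref{flux}.
\end{proof}

For a Hele-Shaw solution, $\mus$ is non-negative and is carried by the advancing fronts. The next lemma bounds the defect there from below. The idea is that a front is almost planar at a suitable place and scale, and that cells cannot overtake a planar front.

\begin{lem}\label{sign}
Let $(u,p)$ be a Hele-Shaw solution, $\delta>0$, and $H(u)=\sqrt{|u|^2+\delta^2}$. Then the measure $\sigma$ in \eqref{ren} satisfies $\nu:=\sigma+\delta\mus\ge0$.
\end{lem}

\begin{proof}
We have $|\nu|\le c\mus$. By Lemma \ref{struct} it suffices to work on $\Omega\times J$, where $J$ is an open interval whose closure lies in $I_-$.

\emph{Step 1: the singular part consists of jumps in time.}
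By \eqref{marg} we can write $\mu=\mu[x]\,dx$ and $\nu=\nu[x]\,dx$, where $\mu[x]$ and $\nu[x]$ are uniformly bounded measures on $J$. For a.e.\ $x$ we have $\pt n(x,\cdot)=\mu[x]+R(x,\cdot)\ge-c$. So we may regard $n(x,t)+ct$ as a non-decreasing function of $t$. The measures $\mu$ and $\nu$ charge no time slice. Hence, for each fixed $t$ and a.e.\ $x$, this function is continuous at $t$ and agrees with the weakly continuous representative of $n$. By \eqref{ren}, $H(u)$ also has a weakly continuous representative. Fix a countable dense set $\mathcal T\subset J$ of times $t$ at which that representative equals $H(u(t))$.

For $t'\in\mathcal T$ and $t\ge t'$ set $w_{t'}(x,t)=\int_{t'}^tp(x,r)\,dr$. Then
\begin{equation}\label{lapw}
\Delta w_{t'}(x,t)=n(x,t)-n(x,t')-\int_{t'}^tR(x,r)\,dr=\mu[x]\big((t',t)\big).
\end{equation}
The right-hand side is bounded. So $w_{t'}$ and $\nabla w_{t'}$ are continuous in $(x,t)$, and $\Delta w_{t'}(\cdot,t)=0$ a.e.\ on $\{w_{t'}(\cdot,t)=0\}$. Letting $t$ range over $\mathcal T$, we see that for a.e.\ $x$ the measure $\mu[x]$ vanishes on the interior of the interval $\{t>t':w_{t'}(x,t)=0\}$.

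If $n(x,t-)<1$, then $p(x,\cdot)=0$ just before $t$, so $t$ belongs to one of these countably many intervals. Thus the restriction of $\mu[x]$ to $\{t:n(x,t-)<1\}$ is purely atomic. At all other times $n(x,\cdot)$ is continuous and equal to $1$, and the derivative of a $BV$ function does not charge such a set \cite[Proposition 3.92]{AFP}. We conclude that $\mua$ is bounded and that $\nu[x]$ is purely atomic.

Let $t''\in\mathcal T$ and $t'<t\le t''$. If $w_{t'}(x,t)>0$, then $n(x,\cdot)$ takes the value $1$ in $(t',t)$, so $1-c(t''-t')\le n(x,t)\le1$. Together with \eqref{lapw} and $\mu[x]\ge-c\,dt$, this gives, for a.e.\ $x$,
\begin{gather}
\big|\Delta w_{t'}(x,t)-(1-n(x,t'))\chi_{\{w_{t'}(x,t)>0\}}\big|\le c(t''-t'),\label{appobs}\\
|\mu[x]|\big(\{r\in(t',t''):w_{t'}(x,r)>0\}\big)\le c(t''-t').\label{inside}
\end{gather}

\emph{Step 2: blow-up.}
Suppose that $\nu$ is not non-negative. Then there are $x_0\in\Omega$ and $t_0\in J$ such that $\nu[x_0](\{t_0\})=-\kappa<0$, the conclusions of Step 1 hold at $x_0$, and $x_0$ is a Lebesgue point of $u(\cdot,t')$, $\mu[\cdot]((t',t''))$ and $\nu[\cdot]((t',t''))$ for all $t'<t''$ in $\mathcal T$. Put $\theta=1-n(x_0,t_0-)$ and $\theta'=\mu[x_0](\{t_0\})$. Then $0<\theta'\le\theta\le1$.

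Take $t_j'\uparrow t_0$ and $t_j''\downarrow t_0$ strictly in $\mathcal T$, and set $k_j=u(x_0,t_j')$ and $x_j=x_0$. Choose $r_j\ra0$ so fast that, with $x=x_j+r_jy$,
\begin{equation}\label{leb}
u(x,t_j')-k_j\ra0,\qquad\mu[x]\big((t_j',t_j'')\big)\ra\theta',\qquad\nu[x]\big((t_j',t_j'')\big)\ra-\kappa
\end{equation}
in $L^1_{\loc}(\RN,dy)$. Define
\[
p_j(y,t)=r_j^{-2}p(x,t),\qquad W_j(y,t)=r_j^{-2}w_{t_j'}(x,t),\qquad\text{so that }\pt W_j=p_j .
\]
By \eqref{appobs} and \eqref{leb}, $\Delta W_j-\theta\chi_{\{W_j>0\}}\ra0$ in $L^1_{\loc}(\RN)$, uniformly in $t\in(t_j',t_j'']$.

The mean of $\Delta W_j(\cdot,t)$ over $B_1$ varies continuously from $0$ at $t_j'$ to $\theta'+o(1)$ at $t_j''$. Choose $t_j$ at which it equals $\theta'/2$. Since $\theta'/2<\theta$, the function $W_j(\cdot,t_j)$ has a zero in $B_1$ for large $j$. By Lemma \ref{obs}, a subsequence converges to a global solution $W$. Its zero set is convex, has positive measure, and is not all of $\RN$. Such a set has a boundary point $y_0$ at which the tangent cone is a half-space, say $\{y_N\le0\}$. By Lemma \ref{obs} again, $r^{-2}W(y_0+ry)\ra\frac\theta2(y_N^+)^2$ as $r\ra0$.

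Now replace $x_j$ by $x_0+r_jy_0$, and multiply $r_j$ by a factor that tends to $0$ sufficiently slowly. Then \eqref{leb} still holds, $W_j(\cdot,t_j)$ still has a zero in $B_1$, and
\begin{equation}\label{flat}
W_j(\cdot,t_j)\ra\tfrac\theta2(y_N^+)^2\ \text{ in }C^1_{\loc},\qquad W_j(y,t)\le c(1+|y|^2)\ \text{ for }t\le t_j,\ |y|\le\rho_j,
\end{equation}
where $\rho_j\ra\infty$.

\emph{Step 3: testing near the front.}
Set $z_j=H(u)-H(k_j)-H'(k_j)\cdot(u-k_j)$. By convexity, $0\le z_j\le c$. We have $z_j=H(u)-H'(k_j)\cdot u+H^\sharp(k_j)$ and $H^\sharp\ge-\delta$. Since $\mua$ is bounded, \eqref{ren} gives
\[
\pt z_j-\mdiv(z_j\nabla p)\le c+\sigma-H^\sharp(k_j)\mus\le c+\nu .
\]
This inequality keeps its form in the variable $y$, with $p_j$ in place of $p$. Fix $0\le\zeta\in C_c^\infty(B_1\cap\{y_N>0\})$ with $\int\zeta=1$. For $\ep>0$ let $F(w)=((1-w/\ep)^+)^2$. We test with $\zeta F(W_j)$ on $(t_j',t_j)$. This is legitimate, because the test function and its spatial gradient are continuous and its time derivative is integrable.

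The term at $t_j$ is non-negative, and the term at $t_j'$ tends to $0$ by \eqref{leb}. For large $j$ we have $W_j(\cdot,t_j)>0$ on $\operatorname{supp}\zeta$. Since $F(0)=1$, estimate \eqref{inside} gives there
\[
\int_{t_j'}^{t_j}F(W_j)\,d\nu[x]=\nu[x]\big((t_j',t_j'')\big)+O(t_j''-t_j').
\]
Using \eqref{leb} and $F'\le0$, we arrive at
\begin{equation}\label{lower}
\kappa-o(1)\le c\int_{t_j'}^{t_j}\mathcal E\big(p_j(t),W_j(t)\big)\,dt,
\end{equation}
where $c$ is independent of $\ep$ and
\[
\mathcal E(p,W)=\int_{\RN}\Big(\zeta\,|F'(W)|\,(\nabla p\cdot\nabla W-p)^++F(W)\,|\nabla p|\,|\nabla\zeta|\Big)dy .
\]

\emph{Step 4: selection of one time.}
Put
\[
\mathcal M_j(t)=\int_{B_{\rho_j}}p_j(y,t)e^{-|y|}dy,\qquad
\mathcal R_j(t)=1+\int_{B_{\rho_j}\cap\{W_j(t)>0\}}e^{-|y|}\,d|\Delta p_j(t)| .
\]
By \eqref{flat}, $\int_{t_j'}^{t_j}\mathcal M_j\,dt\le c$. By \eqref{inside}, $\int_{t_j'}^{t_j}\mathcal R_j\,dt\le c(t_j''-t_j')$. In view of \eqref{lower}, there is $c_0>0$, independent of $\ep$, such that for large $j$ the inequality
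\begin{equation}\label{pick}
E_j:=\mathcal E\big(p_j(s_j),W_j(s_j)\big)\ge c_0\mathcal M_j(s_j)+(t_j''-t_j')^{-1/2}\,\mathcal R_j(s_j)
\end{equation}
holds for a set of times $s_j\in(t_j',t_j)$ of positive measure. We choose $s_j$ so that also $\Delta p_j(s_j)\ge-c$, and $p_j(s_j)=0$ a.e.\ on $\{W_j(s_j)=0\}$. Both properties hold at a.e.\ time.

By \eqref{pick}, $E_j\ra\infty$. The functions $\hat p_j=p_j(s_j)/E_j$ are non-negative and bounded in $L^1_{\loc}$, and $\Delta\hat p_j\ge-o(1)$. Their Laplacians are therefore locally bounded measures. So a subsequence converges in $W^{1,1}_{\loc}$ to some $\hat p\ge0$ with $\int\hat p\,e^{-|y|}dy\le1/c_0$.

Since $W_j(s_j)\le W_j(t_j)$, Lemma \ref{obs} lets us assume that $W_j(s_j)\ra\hat W=\frac\theta2((y_N-h)^+)^2$ in $C^1_{\loc}$, with $h\in[0,\infty]$, and that the positivity sets converge in $L^1_{\loc}$. It follows that $\mathcal E(\hat p,\hat W)=1$ and that $\hat p=0$ on $\{y_N<h\}$. In particular $h<1$. By \eqref{pick}, $\hat p$ is harmonic in $\{y_N>h\}$, and it has zero trace on $\{y_N=h\}$. Odd reflection and Liouville's theorem for non-negative harmonic functions in a half-space give $\hat p=\alpha(y_N-h)^+$, with $0\le\alpha\le c/c_0$.

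But now $\nabla\hat p\cdot\nabla\hat W=\theta\hat p\le\hat p$, and $F(\hat W)=0$ for $y_N>h+\sqrt{2\ep/\theta}$. Hence
\[
1=\mathcal E(\hat p,\hat W)=\int_{\RN}F(\hat W)|\nabla\hat p||\nabla\zeta|\,dy\le\frac c{c_0}\sqrt{\ep/\theta}.
\]
For small $\ep$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
(i) Restrict the solution to $[t_1,t_2]$. Extend it to a larger interval by keeping $u$ constant in time on each side and setting $p=0$ and $\A=0$ there. The result is again a Hele-Shaw solution. For $H$ as in Lemma \ref{sign} we have $|H^\sharp|\le\delta$, so
\[
\pt H(u)-\mdiv(H(u)\nabla p)\ge H'(u)\cdot\A u-\delta|\mu| .
\]
Let $\delta\ra0$, and test with $\chi_\ep$ over a time interval that contains $[t_1,t_2]$ in its interior. By Lemma \ref{cut} and \eqref{marg}, the flux term is at most $c\io\omega_\ep\,dx\ra0$. This gives \eqref{nomix}.

(ii) Let $(U,\Pi)$ be a collapse profile and $\varrho=U_1+U_2$, so that $\bar\varrho=e^s\bar n_0$. Where $e^s\bar n_0\ge1$ we have $\varrho=\bar\varrho$, and $\Pi=0$ by \eqref{com}.

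Where $e^s\bar n_0<1$, Lemma \ref{struct} gives $\partial_s\varrho\ge\varrho\chi_{\{\Pi=0\}}\ge0$. Set $w_s=\int_{-\infty}^se^{-r}\Pi(r)\,dr\ge0$. Then $n_0+\Delta w_s=e^{-s}\varrho(s)\le e^{-s}$, with the Neumann condition. Equality holds on $\{w_s>0\}$, because $\varrho$ is non-decreasing in $s$. So $w_s$ minimizes the convex functional in the statement. Two minimizers differ by a constant, and the constant is $0$ since $\bar n_0\ne e^{-s}$. Thus $\varrho$ and $\Pi$ are determined by $n_0$.

If $(\tilde U,\Pi)$ is a second profile, then $(\frac12(U+\tilde U),\Pi)$ is a Hele-Shaw solution with matrix $\mathrm{Id}$. By \eqref{nomix}, Gronwall's lemma and \eqref{sel},
\[
\io|U+\tilde U|\,dx\ge2e^s\io|u_0|\,dx\ge\io\big(|U|+|\tilde U|\big)dx .
\]
So $U$ and $\tilde U$ are parallel a.e. They have the same sum of components, and hence $U=\tilde U$.
\end{proof}

\section{The limit as $\gamma\ra\infty$ and proof of Theorem \ref{th2}}
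The change of time described in the introduction will reduce the theorem to the following statement about data below the ceiling.

\begin{prop}\label{gen}
For a sequence $\gamma\ra\infty$, let $\A^{(\gamma)}$ be uniformly bounded matrix functions with $\A^{(\gamma)}\ra\A$ in $L^1(\ot)$. Let $\ug$ be a non-negative weak solution of
\[
\pt u-\mdiv(u\nabla n^\gamma)=\A^{(\gamma)}u\quad\text{in }\ot
\]
with the no-flux condition. Suppose that the data satisfy \textup{(A3)} and $\nng_0\le\frac12$. Then there is a Hele-Shaw solution $(\uf,p)$ on $[0,T]$ with matrix $\A$ and $\uf(0)=u_0$ such that, along a subsequence, \eqref{c1} and \eqref{c2} hold with $\tau=0$, and \eqref{c4} and \eqref{c5} hold.
\end{prop}

The proof occupies Lemmas \ref{ric}--\ref{strong}, in which we omit the superscript $(\gamma)$. Put
\[
m=\gamma+1,\quad\phi(s)=\tfrac\gamma m s^m,\quad\beta=\phi^{-1},\quad v=\phi(n),\quad\cH=\io nv\,dx,\quad\cD=\io|\nabla v|^2dx .
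\]
Then $\pt n-\Delta v=R$ with $|R|\le Mn$. Comparison with functions of $t$ alone gives
\[
e^{-Mt}\inf n(\cdot,0)\le n\le\tfrac12e^{Mt}.
\]
So for fixed $\gamma$ the equation $\pt\beta(v)-\Delta v=R$ is uniformly parabolic, and $v(\cdot,0)\in W^{1,2}(\Omega)$. For given $R$ its weak solution is unique, and the standard estimate obtained by testing approximate solutions with $\pt v$ shows that $\pt v,\Delta v\in L^2(\ot)$. Hence $\cH$ and $\cD$ are absolutely continuous, with $\cD'=-2\io\Delta v\,\pt v\,dx$ and
\begin{equation}\label{energy}
\frac{\cH'}{m+1}+\cD=\io Rv\,dx .
\end{equation}
Fix $t_0\in(0,T)$ with $e^{Mt_0}\le\frac32$. On $[0,t_0]$ we have $n\le\frac34$, and \eqref{energy} shows that $v\ra0$ in $L^2(0,t_0;W^{1,2}(\Omega))$.

\begin{lem}\label{ric}
Estimate \eqref{key} holds. On $[t_0,T]$ we have
\begin{equation}\label{basic}
\cD\le c\bar v,\qquad|\cH'|\le cm\cH,\qquad\io v|\Delta v|^2dx\le c\,\bar v\,y(t)^2,
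\end{equation}
where $\|y\|_{L^2(t_0,T)}\le c$.
\end{lem}

\begin{proof}
Let $g=R/n$ and $Y=-\Delta v/n$. Write $\langle f\rangle=\cH^{-1}\io f\,nv\,dx$, which is an average with respect to a probability measure, and put $y=\langle Y^2\rangle^{1/2}$. From $\pt n=n(g-Y)$ and $\pt v=mv(g-Y)$ we obtain
\[
\cD=\cH\langle Y\rangle,\qquad\cH'=(m+1)\cH\langle g-Y\rangle,\qquad\cD'=2m\cH\langle Y(g-Y)\rangle .
\]
The quotient $f=\cD/\cH=\langle Y\rangle$ satisfies $0\le f\le y$ and
\begin{align*}
f'&=2m\langle Y(g-Y)\rangle-(m+1)\langle Y\rangle\langle g-Y\rangle\\
&\le-\gamma y^2+(3m+1)My\le\frac\gamma2\,(49M^2-y^2),
\end{align*}
because $3m+1\le7\gamma$. The function $7M+\frac2{\gamma t}$ is a supersolution of $f'=\frac\gamma2(49M^2-f^2)$ and is infinite at $t=0$. This proves \eqref{key}. Integration of the differential inequality over $(t_0,T)$ then bounds $y$ in $L^2(t_0,T)$. Since $n\le c$, \eqref{basic} follows.
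\end{proof}

The mean $\bar v$ need not be bounded. Nevertheless \eqref{basic} controls the flux.

\begin{lem}\label{lq}
For $1\le q<q_N$, the sequence $\nabla v$ is bounded in $L^2(0,T;L^q(\Omega))$.
\end{lem}

\begin{proof}
Fix $t\ge t_0$. Choose $\Theta\in C^2$ with $0\le\Theta'\le1$, $\Theta'=0$ on $[0,\frac14]$ and $\Theta'=1$ on $[\frac12,\infty)$. The function $\tilde v=\bar v\,\Theta(v/\bar v)$ has Neumann Laplacian
\[
\Theta'(v/\bar v)\Delta v+\Theta''(v/\bar v)|\nabla v|^2/\bar v .
\]
By \eqref{basic}, its $L^1(\Omega)$ norm is at most $c(1+y)$. The standard estimate for $L^1$ data, obtained by testing with truncations as in \cite{BG}, gives $\|\nabla\tilde v\|_q\le c(1+y)$.

Outside the set $S=\{v<\bar v/2\}$ we have $\nabla v=\nabla\tilde v$. Define $r$ by $\frac1q=\frac12+\frac1r$. Since $q<q_N$, the space $W^{1,2}(\Omega)$ embeds in $L^r(\Omega)$. By the inequalities of H\"older, Chebyshev and Sobolev,
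\[
\|\nabla v\|_{L^q(S)}\le\cD^{1/2}|S|^{1/r}\le\frac{2\cD^{1/2}\|v-\bar v\|_r}{\bar v}\le\frac{c\cD}{\bar v}\le c. \qedhere
\]
\end{proof}

We have $|u\nabla n^\gamma|\le|\nabla v|$. So we may pass to a subsequence along which $u(t)\rightharpoonup\uf(t)$ in $L^2(\Omega)$, uniformly in $t$, and $\A^{(\gamma)}\ra\A$ a.e. Let $\Rf$ be the sum of the components of $\A\uf$, and let $\ell=\max\{1,\nfb\}$. Then $R(t)\rightharpoonup\Rf(t)$ in $L^2(\Omega)$ for a.e.\ $t$, and therefore
\begin{equation}\label{dual}
n\ra\nf,\quad R\ra\Rf\quad\text{strongly in }L^2\big(0,T;(W^{1,2}(\Omega))^*\big).
\end{equation}
The function $\nfb$ is Lipschitz, with derivative $\Rfb$. We define $\pi\in L^\infty(0,T;W^{1,2}(\Omega))$ by
\[
-\Delta\pi=\Rf-\Rfb\ \text{ in }\Omega,\qquad\nabla\pi\cdot\mathbf n=0\ \text{ on }\po,\qquad\bar\pi=0 .
\]
Set also
\[
\lambda=\beta(\bar v),\qquad k=\Big(\frac1{|\Omega|}\io v^{1+1/m}dx\Big)^{\frac m{m+1}}.
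\]

\begin{lem}\label{ceil}
Uniformly on $[t_0,T]$,
\begin{gather}
0\le\frac{\lambda-\bar n}\lambda\le\frac{c\cD}{\bar v^2},\qquad\lambda\le\ell+o(1),\qquad\io(n-\ell)^+dx\ra0,\label{ce1}\\
0\le k-\bar v\le\frac cm,\qquad|k'|\le cmk.\label{ce2}
\end{gather}
In particular, $\nf\le\ell$.
\end{lem}

\begin{proof}
We have $n=\lambda(v/\bar v)^{1/m}$, $\lambda\le c$, and
\[
1+\frac{r-1}m-(r-1)^2\le r^{1/m}\le1+\frac{r-1}m\qquad\text{for }r\ge0 .
\]
Take $r=v/\bar v$, integrate, and use Poincar\'e's inequality. This gives the first assertion in \eqref{ce1}, and also $\io(n-\lambda)^+dx\le c/m$. If $\bar v\le m$, then $\lambda\le\beta(m)\ra1$. If $\bar v>m$, then $\lambda\le\bar n+c/m$ by \eqref{basic}. This proves \eqref{ce1}.

Interpolation between $L^1$ and $L^2$ yields $\bar v\le k\le\bar v(1+c\cD/\bar v^2)^{1/(m+1)}\le\bar v+c/m$. Finally, $k$ is a constant multiple of $\cH^{m/(m+1)}$, so the bound on $k'$ follows from \eqref{basic}.
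\end{proof}

\begin{lem}\label{grad}
Along a subsequence there is a function $p$ such that \eqref{c4} and \eqref{c5} hold, \eqref{c2} holds with $\tau=0$, and $(\uf,p)$ is a Hele-Shaw solution with matrix $\A$.
\end{lem}

\begin{proof}
Put $p=0$ on $[0,t_0]$, and $p=\pi/\ell$ at times when $\nfb\ge1$. We treat three kinds of times separately. The first case follows the energy method of \cite{LX,J1}.

\emph{Case 1: $\nfb<1$ on a compact interval $J\subset[t_0,T]$.}
For large $\gamma$ and $t\in J$ we have $|\{n\le1\}|\ge(1-\bar n)|\Omega|\ge1/c$, and $v\le1$ on this set. Poincar\'e's inequality and \eqref{basic} give $\bar v\le1+c\cD^{1/2}\le1+c\bar v^{1/2}$. So $v$ is bounded in $L^\infty(J;W^{1,2}(\Omega))$. Let $p\ge0$ be its weak limit along a subsequence, chosen by a diagonal argument to serve for all such $J$.

We have $(1-n)^+v\le1/m$. Together with \eqref{ce1}, this shows that $\io|1-n|v\,dx\ra0$ uniformly on $J$. By \eqref{dual}, $(1-\nf)p=0$. Also $\pt\nf-\Delta p=\Rf$ on $J$. The proof of \eqref{orth} used only these facts and $\nf\le1$, so $\io|\nabla p|^2dx=\io\Rf p\,dx$ for a.e.\ $t\in J$. From \eqref{energy} and \eqref{dual},
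\[
\int_J\cD\,dt\ra\int_J\io\Rf p\,dxdt=\int_J\io|\nabla p|^2dxdt .
\]
Hence $v-\bar v\ra p-\bar p$ strongly in $L^2(J;W^{1,2}(\Omega))$. The identity
\[
|\Omega|(1-\bar n)\,\bar v=\io(1-n)v\,dx-\io(1-n)(v-\bar v)\,dx
\]
now shows that $\bar v$ converges strongly in $L^2(J)$. This proves \eqref{c4}.

\emph{Case 2: $\nfb>1$ on a compact interval $J$.}
Here $\bar v\ge\phi(\bar n)$, so $m/\bar v\ra0$ uniformly on $J$. Let $\Phi'=\phi$ and $E=\io(\Phi(n)-\Phi(\bar n))\,dx\ge0$. By convexity, the bound $|n-\lambda|\le\lambda|v-\bar v|/\bar v$, and \eqref{ce1},
\[
E\le\io(v-\bar v)(n-\lambda)\,dx\le\frac{c\cD}{\bar v},\qquad
0\le\bar v-\phi(\bar n)\le m\bar v\,\frac{\lambda-\bar n}\lambda\le\frac{cm\cD}{\bar v}.
\]
Therefore
\begin{equation}\label{rel}
E'+\cD=\io R\,(v-\phi(\bar n))\,dx=\io R\,(v-\bar v)\,dx+o(1)\,\cD .
\end{equation}
As $E\le c$ by \eqref{basic}, we obtain $\int_J\cD\,dt\le c$, and then $\int_JE\,dt\ra0$. Since $\nf=\nfb$ on $J$, the weak limit of $v-\bar v$ in $L^2(J;W^{1,2}(\Omega))$ is $\pi$. Multiply \eqref{rel} by a Lipschitz function $\zeta(t)\ge0$ that vanishes at the left end of $J$. By \eqref{dual},
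\[
\limsup\int_J\zeta\cD\,dt\le\int_J\zeta\io\Rf\pi\,dxdt=\int_J\zeta\io|\nabla\pi|^2dxdt .
\]
The interval $J$ can be enlarged slightly to the left, so \eqref{c5} follows.

\emph{Case 3: the closed set $Z=\{\nfb=1\}$.}
We claim that $\nabla v\ra\nabla\pi$ in measure on $\Omega\times Z$. At these times $\bar v$ may be bounded or very large, and we truncate around a moving level.

Let $0<\ep<1$. Choose $h\in C^1(\overline{\ot})$ with $\bar h=0$ and $\|\nabla(h-\pi)\|_{L^2(\ot)}\le\ep$. Let $L\ge1/\ep$ and $K\ge2(L+\|h\|_\infty)$ be constants to be fixed below. We consider two choices of a level $\kappa(t)$ and a height $\Lambda$:
\[
\text{(a)}\quad\kappa=\max\{k,K\},\ \ \Lambda=L;\qquad\qquad\text{(b)}\quad\kappa=K,\ \ \Lambda=K/\ep .
\]
Let $S_\Lambda(r)=\max\{-\Lambda,\min\{r,\Lambda\}\}$ and
\[
z=v-h-\kappa,\qquad\Psi=\int_{\beta(h+\kappa)}^nS_\Lambda(\phi(s)-h-\kappa)\,ds,\qquad\Xi=\beta(h+\kappa+S_\Lambda(z))-\beta(h+\kappa).
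\]
Direct computation gives
\[
\pt\Psi=S_\Lambda(z)\,\pt n-(\pt h+\kappa')\,\Xi,\qquad0\le\Psi\le\Lambda|n-\beta(h+\kappa)|,\qquad|\Xi|\le|n-\beta(h+\kappa)| .
\]
By Lemma \ref{ceil}, for large $\gamma$ we have $1\le\beta(h+\kappa)\le\beta(\bar v+2K)\le\ell+o(1)$. Hence, by \eqref{ce1},
\begin{equation}\label{near}
\|n-\beta(h+\kappa)\|_{L^1(\Omega)}\le c\,|\nfb-1|+o(1)\quad\text{uniformly on }[t_0,T].
\end{equation}
Write the equation as $\pt n=\Delta z+\Delta(h-\pi)+(R-\Rf)+\Rfb$ and test it with $S_\Lambda(z)$. Young's inequality, \eqref{dual} and \eqref{near} give
\begin{align*}
\frac d{dt}\io\Psi\,dx+\frac12\io|\nabla S_\Lambda(z)|^2dx
&\le\io|\nabla(h-\pi)|^2dx+\Big|\kappa'\io\Xi\,dx\Big|\\
&\quad+c_{\Lambda,h}\big(|\Rfb|+|\nfb-1|\big)+o(1),
\end{align*}
where $o(1)$ tends to $0$ in $L^1(t_0,T)$.

For $0<\eta<\frac14$, multiply by $\zeta_\eta(t)=(1-|\nfb(t)-1|/\eta)^+$, which vanishes at $t_0$, and integrate. By \eqref{near},
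\[
\limsup_{\gamma\ra\infty}\int_{t_0}^T|\zeta_\eta'|\io\Psi\,dxdt\le c\Lambda\,\big|\{t:0<|\nfb(t)-1|<\eta\}\big|,
\]
and the right-hand side tends to $0$ with $\eta$. Moreover $\zeta_\eta\downarrow\chi_Z$, and $\Rfb=0$ a.e.\ on $Z$. Letting $\gamma\ra\infty$ and then $\eta\ra0$, we obtain
\begin{equation}\label{crit}
\limsup\int_Z\io|\nabla S_\Lambda(z)|^2dxdt\le2\ep^2+2\limsup\int_{t_0}^T\Big|\kappa'\io\Xi\,dx\Big|dt .
\end{equation}

The last term vanishes for choice (b). For choice (a), only times with $k>K$ contribute. At such times $|k'|\beta'(k)=|k'|\beta(k)/(mk)\le c$ by \eqref{ce2}, and
\[
\Xi=\beta'(k)\,S_L(z)\,\Big(1+O\Big(\frac{L+\|h\|_\infty}K\Big)\Big).
\]
Furthermore $z=(v-\bar v)-h+O(1/m)$ has mean $O(1/m)$. So, for a fixed $q\in(1,q_N)$, we have $|\io S_L(z)\,dx|\le c/m+L^{1-q}\io|z|^qdx$. By Lemma \ref{lq}, the last term in \eqref{crit} is at most
\[
cL^{1-q}+\frac{cL(L+\|h\|_\infty)}K .
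\]
We make this smaller than $\ep^2$ by fixing first $L$ and then $K$.

Use choice (a) at times when $k>K$ and choice (b) at the other times, where $\bar v\le K$. By Chebyshev's inequality, $|z|<\Lambda$ outside a subset of $\Omega\times Z$ of measure at most $c\ep$. On the rest of $\Omega\times Z$, \eqref{crit} bounds the $L^2$ norm of $\nabla(v-\pi)$ by $c\ep+o(1)$. Since $\ep$ is arbitrary, the claim follows.

The three cases show that $\nabla v\ra\ell\nabla p$ in measure on $\ot$, and Lemma \ref{lq} then gives \eqref{c2}. It remains to check (D2). On $\{\nabla p\ne0\}$ we have $\nf=\ell$. So $n\ra\ell$ strongly in $L^1$ on this set, by \eqref{ce1} and weak convergence, and hence $\ell u/n\rightharpoonup\uf$ there. Thus $u\nabla n^\gamma=(u/n)\nabla v\rightharpoonup\uf\nabla p$ in $L^1(\ot)$, which yields (D2).
\end{proof}

Theorem \ref{th1} now turns weak convergence of the densities into strong convergence, by a convexity argument in the spirit of DiPerna and Lions \cite{DL}.

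\begin{lem}\label{strong}
We have $u\ra\uf$ in $C([0,T];L^r(\Omega))$ for each $r<\infty$. If $H\in C^2(\mathbb R^2\setminus\{0\})$ is positively homogeneous of degree one, then
\begin{equation}\label{ent}
\io H(\uf(t))\,dx=\io H(u_0)\,dx+\int_0^t\!\!\io H'(\uf)\cdot\A\uf\,dxds,
\end{equation}
where the last integrand is $0$ on $\{\uf=0\}$.
\end{lem}

\begin{proof}
We first show that the analogue of \eqref{ent} holds for finite $\gamma$. The range of $u$ stays away from the origin, and $\Delta n^\gamma=\mdiv(\nabla v/n)\in L^1(\ot)$. Extend the solution outside $[0,t]$ as in the proof of Theorem \ref{th1}(i). Lemma \ref{chain} applies, with $\sigma=0$ and $H^\sharp(u)=0$. We test with $\chi_\ep$. The flux term tends to $0$ by Lemma \ref{cut} applied to $v$, because $\Delta v\in L^2(\ot)$. This gives the identity.

Let $Q(x,t,\xi)=\xi\cdot\A(x,t)\xi/|\xi|$. A function $rf(\vartheta)$ in polar coordinates is convex when $f+f''\ge0$. Hence $c|\xi|-Q(x,t,\xi)$ is convex in $\xi$ for large $c$. Along a subsequence, let $V$ and $\tilde Q$ be the weak$^*$ limits of $|u|$ and $Q(u)$ in $L^\infty(\ot)$. By convexity,
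\[
\tilde Q-Q(\uf)\le c\,(V-|\uf|).
\]
The identity for $H=|\cdot|$ shows that $\io|u(t)|\,dx$ converges uniformly to
\[
\mathcal S(t)=\io|u_0|\,dx+\int_0^t\!\!\io\tilde Q\,dxds,
\]
and $\mathcal S=\io V\,dx$ a.e. Subtracting \eqref{nomix}, we get for every $t$
\[
0\le\mathcal S(t)-\io|\uf(t)|\,dx\le c\int_0^t\Big(\mathcal S-\io|\uf|\,dx\Big)ds .
\]
Thus $\mathcal S(t)=\io|\uf(t)|\,dx$ for every $t$.

Let $\omega=\uf/|\uf|$, with $\omega=(1,0)$ where $\uf=0$. If $t_\gamma\ra t$, then
\[
\io\big|u(t_\gamma)-|u(t_\gamma)|\,\omega(t)\big|^2dx\le c\io\big(|u(t_\gamma)|-u(t_\gamma)\cdot\omega(t)\big)dx\ra0 .
\]
With $\hat\omega=\omega/(\omega_1+\omega_2)$, this means that
\begin{equation}\label{ray}
u(t_\gamma)-n(t_\gamma)\,\hat\omega(t)\ra0\quad\text{in }L^2(\Omega).
\end{equation}
In particular $R-gn\ra0$ in $L^1(\ot)$, where $g$ is the sum of the components of $\A\hat\omega$.

It remains to prove compactness of $n$. Write $f^y=f(\cdot+y)$ for a small spatial shift. By Kato's inequality, $\pt|n^y-n|\le\Delta|v^y-v|+|R^y-R|$ locally in $\Omega$. We test with $0\le\zeta\in C_c^\infty(\Omega)$, and use Lemma \ref{lq} and Gronwall's lemma. This gives
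\[
\sup_t\io\zeta\,|n^y-n|\,dx\le c\io\zeta\,|n_0^y-n_0|\,dx+c\int_{\ot}\zeta\,|g^y-g|\,dxdt+c_\zeta|y|+o(1),
\]
where $o(1)\ra0$ as $\gamma\ra\infty$, uniformly in $y$. By the Kolmogorov--Riesz theorem, $n(t_\gamma)\ra\nf(t)$ in $L^1(\Omega)$. With \eqref{ray} we find that $u(t_\gamma)\ra\uf(t)$ in $L^1(\Omega)$ whenever $t_\gamma\ra t$. So $\uf\in C([0,T];L^1(\Omega))$ and the convergence is uniform in $t$. The uniform bound gives the same in $L^r(\Omega)$, and \eqref{ent} follows by passing to the limit.
\end{proof}

Lemmas \ref{grad} and \ref{strong} prove Proposition \ref{gen}.

\begin{proof}[Proof of Theorem \ref{th2}]
The right-hand side of \eqref{ed} is non-positive where $d\ge d_c$. So
\[
0\le\dg\le\max\{\|d_0\|_\infty,\|d_b\|_\infty,d_c\}.
\]
Hence $A(\dg)$ and $\nng$ are uniformly bounded. The difference of any two of the functions $\dg$ solves a heat equation with zero data and a bounded source. The usual energy estimates then show that any sequence $\gamma\ra\infty$ has a subsequence along which \eqref{c3} holds.

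Fix any $s_0<0$ with $e^{s_0}\sup_\gamma\|\nng_0\|_\infty\le\frac12$. For $s\in[s_0,T]$ put
\[
\alpha_\gamma(s)=\min\{e^s,a_\gamma\},\qquad\vartheta_\gamma(s)=\int_{s_0}^s\alpha_\gamma(r)^\gamma\,dr,
\]
where $a_\gamma\in(0,1)$ is determined by $\vartheta_\gamma(T)=T$. We have $\vartheta_\gamma(0)\le1/\gamma$ and $T=\vartheta_\gamma(0)+a_\gamma^\gamma T$, so $a_\gamma^\gamma\ra1$. On $[0,T]$ the map $\vartheta_\gamma$ is affine, and
\begin{equation}\label{clock}
\vartheta_\gamma(s)\ra s\ \text{ for }0\le s\le T,\qquad\gamma^{-1}\ln\vartheta_\gamma(s)\ra s\ \text{ for }s_0<s<0 .
\end{equation}
Define $\hat u^{(\gamma)}(x,s)=\alpha_\gamma(s)\,\ug(x,\vartheta_\gamma(s))$. Because $\vartheta_\gamma'=\alpha_\gamma^\gamma$, this function solves the equation of Proposition \ref{gen} on $(s_0,T)$, with
\[
\A^{(\gamma)}=\frac{\alpha_\gamma'}{\alpha_\gamma}\,\mathrm{Id}+\alpha_\gamma^\gamma\,A\big(\dg(x,\vartheta_\gamma(s))\big)\ \longrightarrow\ \chi_{\{s<0\}}\,\mathrm{Id}+\chi_{\{s>0\}}\,A(\df)\quad\text{in }L^1 .
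\]
Its total density at $s_0$ is at most $\frac12$. So a subsequence converges, in the sense of the proposition, to a Hele-Shaw solution $(\hat u,\hat p)$ on $[s_0,T]$ with $\hat u(s_0)=e^{s_0}u_0$.

Let $(U,\Pi)$ equal $(\hat u,\hat p)$ on $[s_0,0]$ and $(e^su_0,0)$ for $s<s_0$. By \eqref{ent} and Euler's relation $H'(u)\cdot u=H(u)$, we have $\io H(U(s))\,dx=e^s\io H(u_0)\,dx$. By approximation this holds for all continuous $H$ that are homogeneous of degree one. In particular \eqref{sel} holds, so $(U,\Pi)$ is a collapse profile. It is unique by Theorem \ref{th1}(ii).

Let $t_\gamma$ and $s$ be as in (i), and take $s_0<s$. By \eqref{clock} and monotonicity, $\vartheta_\gamma^{-1}(t_\gamma)\ra s$. The uniform convergence of $\hat u^{(\gamma)}$ gives \eqref{layer} along the subsequence. The limit does not depend on the subsequence, so \eqref{layer} holds for the whole family. This proves (i).

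For (ii), let $(\uf,p)$ be the restriction of $(\hat u,\hat p)$ to $[0,T]$. The continuity of $\hat u$ at $s=0$ gives \eqref{init}. On $[0,T]$ the transformation multiplies $u$ by $a_\gamma\ra1$, multiplies $v$ by $a_\gamma^{\gamma+1}\ra1$, and changes time by an affine map that fixes $T$ and tends to the identity. So \eqref{c1}, \eqref{c2}, \eqref{c4} and \eqref{c5} follow from the proposition. Finally, \eqref{c1} and \eqref{c3} allow us to pass to the limit in \eqref{ed}.
\end{proof}

We end by showing that, under (A1)--(A3), the whole family need not converge for $t>0$.

\begin{exa}\label{ex}
Take $T=a=b=D=1$, $\psi(d)=d$, $d_0=d_b=\frac12$, and
\[
G\equiv\tfrac12,\qquad K_1(d)=\tfrac12+\sqrt{(d-\tfrac12)^+},\qquad K_2\equiv0 .
\]
The constant state $u=u_0=(\frac14,\frac14)$, $d=\frac12$ is a solution for every $\gamma$.

For $0<\ep<\frac18$, let $(u,d)$ be a limit given by Theorem \ref{th2} for the datum $(\frac14-\ep,\frac14+\ep)$. Then $n\le\frac12e^{1/2}<1$, so $p=0$. The functions $n$ and $n_1/n$ lie in $[1/c,1]$, with $c$ independent of $\ep$. The functions $\xi=n_2/n-\frac12$ and $w=d-\frac12$ satisfy
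\[
\pt\xi=\frac{n_1}n\big(\sqrt{w^+}-\xi\big),\qquad\pt w-\Delta w+nw=n\xi,\qquad\xi|_{t=0}=2\ep,
\]
and $w$ has zero initial and boundary data. Hence $\xi\ge2\ep/e$ and $w\ge0$.

Let $\varphi>0$ be the first Dirichlet eigenfunction, with $\max\varphi=1$. Let $\kappa>0$ be the largest number such that $\xi\ge\kappa t^3\varphi$ on $\ot$. Comparison gives $w\ge c_1\kappa t^4\varphi$, and then $\xi\ge c_2\sqrt\kappa\,t^3\varphi$, with $c_1,c_2>0$ independent of $\ep$. So $\kappa\ge c_2^2$, and $\|u(1)-u_0\|_{L^1(\Omega)}\ge c_3>0$ for all $\ep$.

We can therefore find $\ep_j\ra0$, $\gamma_j\ra\infty$, and solutions with data $(\frac14-\ep_j,\frac14+\ep_j)$ such that $\|u^{(\gamma_j)}(1)-u_0\|_{L^1(\Omega)}\ge c_3/2$. For all other $\gamma$ take the constant solution. This family satisfies (A1)--(A3), and it does not converge.
\end{exa}

\end{document}
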